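# Bilinear identity for the q-hypergeometric integrals of a vector configuration

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Tarasov [T] proved a bilinear identity for the $q$-hypergeometric integrals of Selberg type that solve the $\mathfrak{sl}_2$ qKZ equation, and named it the *hypergeometric Riemann identity*. Here we prove it for Aomoto's general phase function [A],
$$\Phi(t)=\prod_{i=1}^N\frac{(t^{\chi_i}/x_i)_\infty}{(t^{\chi_i}/y_i)_\infty},\qquad t\in\mathbb C^{\times\ell},\tag{1.1}$$
where $\chi_1,\dots,\chi_N$ are arbitrary nonzero integer vectors spanning $\mathbb R^\ell$. The identity has two forms. Theorem 2.5 requires the parameters to be nonresonant, which keeps the contours from being pinched. Theorem 6.1 holds for all nonzero $x_i,y_i$. The main theorem of [T] is the symmetric part of one special case, and we obtain it under weaker assumptions in Theorem 7.2.

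The identity is a $q$-analogue of the twisted Riemann period relations [CM]. For GKZ systems such relations are proved in [GM], [BH]. For basic series in one variable they are proved in [T], [BJ], [KZ]. The direct transcription of Tarasov's theorem to (1.1) is false. The natural space of rational functions has dimension $\sum|\det B|$, summed over the bases $B$ of the configuration, while the space of theta functions has dimension $\sum(\det B)^2$. We repair this by adding summands, called *twisted sectors* as in [BH]. Theorem 2.6 shows that the enlarged space is a copy of the top $q$-de Rham cohomology, and says exactly when the period matrix is invertible. The dimension of this cohomology for generic parameters goes back to [A], [AK], [Sa].

The identity also expresses the duality between solutions of the qKZ equation and of its dual, see [T], [TV]. The closest earlier work in higher rank known to us concerns Nakajima quiver varieties. There the integrals count quasimaps [AO], [O2], and the gluing formula of [O1] is a bilinear relation for such counts. We know of no earlier statement for arbitrary configurations or arbitrary resonances. Resonances cannot be avoided, since the $\mathfrak{sl}_3$ phase function is already resonant for all values of its parameters.

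The proof in [T] uses the qKZ equation and asymptotics. We instead multiply two Jackson integrals, collect the terms into residues of rational functions, and show that only one of these functions contributes. The first step is known in physics as factorization of the twisted index [NP]. The second is a rigidity argument in the spirit of [O1], [AO]. Monomials indexed by lattice points of a zonotope, and reduction to them, come from the "windows" of [SB], [HS]. Lemma 4.1 is a version of the residue formula of [SV]. Apart from a tiling theorem for zonotopes, the proofs of the general theorems use none of these results.

Section 2 contains the definitions and the main statements. Section 3 studies the spaces of rational functions, and Section 4 expands the integrals into series. The identity is proved in Section 5 and extended to resonant parameters in Section 6. Section 7 treats integrals of Selberg type.

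## 2. The hypergeometric Riemann identity

### Basic notations

Fix $p$ with $0<|p|<1$. Put
$$(a)_\infty=\prod_{k\ge0}(1-p^ka),\qquad (a)_k=\frac{(a)_\infty}{(p^ka)_\infty}\quad(k\in\mathbb Z),\qquad \theta(a)=(a)_\infty(p/a)_\infty(p)_\infty .$$
For $\mu\in\mathbb Z^\ell$, $t^\mu$ is a monomial and $p^\mu t$ is the coordinatewise shift of $t$. The parameters are $x_i,y_i\in\mathbb C^\times$ and $\alpha\in\mathbb C^{\times\ell}$. The index $i$ runs over $1,\dots,N$, and $j$ runs over $\pm1,\dots,\pm N$. Set
$$\chi_{-i}=-\chi_i,\qquad u_i=y_i^{-1},\qquad u_{-i}=x_i,\qquad s_i=t^{\chi_i},\qquad z_j=u_jt^{\chi_j}.$$
For a vector $\gamma\in\mathbb R^\ell$, the symbol $\gamma_j$ always means $\langle\chi_j,\gamma\rangle$, not a coordinate.

A *circuit* is a nonzero vector $c=(c_j)$ of coprime integers with $\sum c_j\chi_j=0$ and with minimal support. It is *positive* if all $c_j\ge0$. Write $u^c=\prod u_j^{c_j}$. The parameters are *nonresonant* if $u^c\notin p^{\mathbb Z}$ for all positive circuits, and *generic* if this holds for all circuits.

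A *wall* is a hyperplane spanned by some of the $\chi_i$. A *normal* is a primitive integer vector orthogonal to a wall. A vector is *regular* if it lies in no integer translate of a wall. Fix a regular vector $\epsilon$.

A *basis* is a set $B$ of indices whose vectors form a basis of $\mathbb R^\ell$, and $d_B$ is the absolute value of their determinant. Put
$$D=\sum_{B\subset\{1,\dots,N\}}d_B^2 .$$

For a finite family $A$ of indices let $Z_A=\sum_{j\in A}[0,1]\chi_j$. If this zonotope has dimension $\ell$, it is tiled by integer translates of the parallelepipeds $Z_B$, one for each basis $B\subset A$ [Sh]. Hence, for any regular $\epsilon$,
$$\#\{\mu\in\mathbb Z^\ell\mid\mu+\epsilon\in Z_A\}=\sum_{B\subset A}d_B ,\tag{2.1}$$
and all these points $\mu+\epsilon$ are interior to $Z_A$.

A prime denotes the substitution $x\leftrightarrow y$, $\alpha\to\alpha^{-1}$, $\epsilon\to-\epsilon$. Thus $\Phi'=\Phi^{-1}$ and $z'_j=z_{-j}^{-1}$. The substitution preserves nonresonance and genericity. An asterisk denotes the dual space or map.

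### The hypergeometric integral

Let $f$ be holomorphic on $\mathbb C^{\times\ell}$, and let
$$F=f\Big/\prod_j(p^{k_j}z_j)_{n_j},\qquad k_j\in\mathbb Z,\quad 0\le n_j\le\infty .\tag{2.2}$$
If all $|p^{k_j}u_j|<1$, let $\operatorname{Int}F$ be the mean value of $F$ over the unit torus $\mathbb T$.

**Proposition 2.1.** *$\operatorname{Int}F$ continues holomorphically in $u$ to the complement of the hypersurfaces $u^cp^{\sum c_jm_j}=1$, where $c$ is a positive circuit and $k_j\le m_j<k_j+n_j$ on its support. The continuation is continuous in $f$ for uniform convergence on compact sets. It is holomorphic in any parameters on which $f$ depends holomorphically.*

*Proof.* Fix $M$ and let $|u_j|<M$. Call a set $E$ of indices *acute* if it contains the support of no positive circuit. By Gordan's theorem its vectors lie in an open half-space. So there is a torus $\mathbb T_E=\{|t_a|=r_a\}$, independent of $u$, on which $|p^{k_j}z_j|<1$ for $j\in E$. Choose $n$ such that $|p^nz_j|<1$ for all $j$, on $\mathbb T$ and on every $\mathbb T_E$. Absorb into $f$ the factors $(1-p^mz_j)^{-1}$ with $m\ge n$. Finitely many factors remain in the denominator.

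Suppose they include a factor $1-p^{m_j}z_j$ for each $j$ in the support of a positive circuit $c$. We have $\prod(p^{m_j}z_j)^{c_j}=u^cp^{\sum c_jm_j}$. Hence the constant $1-u^cp^{\sum c_jm_j}$ is a combination of these factors with coefficients polynomial in the $z_j$. Dividing by the constant, we write $F$ as a sum of fractions with shorter denominators. Repeating this, we reach fractions whose denominators involve only an acute set $E$.

For small $u$, Cauchy's theorem moves the integral of such a fraction from $\mathbb T$ to $\mathbb T_E$. The latter integral is holomorphic for $|u_j|<M$. The resulting finite formula has all the stated properties. ∎

For nonresonant parameters, $\operatorname{Int}$ is thus a linear functional on all functions (2.2). It does not depend on how $F$ is written, and it is invariant under $t\mapsto p^\lambda t$, because both statements hold for small $u$.

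### The hypergeometric spaces and the hypergeometric pairing

Let $\Pi_x=\prod_i\theta(s_i/x_i)$ and $\Pi_y=\prod_i\theta(s_i/y_i)$. The *elliptic hypergeometric space* $\mathcal F_{ell}$ consists of the functions $W=\Theta/\Pi_x$, with $\Theta$ holomorphic on $\mathbb C^{\times\ell}$, such that $W(p^\lambda t)=\alpha^\lambda W(t)$ for all $\lambda\in\mathbb Z^\ell$.

For $\gamma\in\mathbb R^\ell$ put
$$A_\gamma=\{i\mid\gamma_i\in\mathbb Z\},\qquad Z_\gamma=Z_{A_\gamma},\qquad R_\gamma=\prod_i\frac{(s_i/y_i)_{\lceil\gamma_i\rceil}}{(s_i/x_i)_{\lfloor\gamma_i\rfloor+1}} .$$
Let $\mathcal F_\gamma$ have the basis $t^\mu R_\gamma$, where $\mu\in\mathbb Z^\ell$ and $\mu+\epsilon\in Z_\gamma$. It is zero unless the vectors of $A_\gamma$ span $\mathbb R^\ell$. The *trigonometric hypergeometric space* is the finite external direct sum
$$\mathcal F=\bigoplus_{\gamma\in[0,1)^\ell}\mathcal F_\gamma .$$
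The summands with $\gamma\ne0$ are the *twisted sectors*.

**Proposition 2.2.** $\dim\mathcal F=\dim\mathcal F_{ell}=D$.

*Proof.* A basis $B\subset\{1,\dots,N\}$ lies in $A_\gamma$ for exactly $d_B$ points $\gamma\in[0,1)^\ell$. So (2.1) gives $\dim\mathcal F=D$. The condition on $W$ reads
$$\Theta(p^\lambda t)=\alpha^\lambda\prod_i(-s_i/x_i)^{-\lambda_i}p^{-\lambda_i(\lambda_i-1)/2}\;\Theta(t).\tag{2.3}$$
Let $Q=\sum_i\chi_i\chi_i^{\,t}$. The Laurent coefficients of $\Theta$ at representatives of $\mathbb Z^\ell/Q\mathbb Z^\ell$ can be prescribed freely. They determine the others, which have Gaussian decay. Finally, $\det Q=D$ by the Cauchy–Binet formula. ∎

These coefficients give a basis of $\mathcal F_{ell}$ that is holomorphic in all parameters. Holomorphy of linear maps will refer to this basis and to the basis $t^\mu R_\gamma$.

For $n\ge0$ let $\Phi_n=\prod_i(p^{n+1}s_i/x_i)_\infty/(p^{-n}s_i/y_i)_\infty$, and put $\mathcal R=\bigcup_n\mathbb C[t^{\pm1}]\,\Phi_n/\Phi$. This space of rational functions contains every $t^\mu R_\gamma$. The *hypergeometric pairing* is
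$$I(W,w)=\operatorname{Int}(Ww\Phi),\qquad W\in\mathcal F_{ell},\quad w\in\mathcal R .$$
For $w=t^\mu R_\gamma$ we have
$$Ww\Phi=(\text{monomial})\cdot\Theta\Big/\prod_j(p^{\lceil\gamma_j\rceil}z_j)_\infty .\tag{2.4}$$
Since $\sum c_j\lceil\gamma_j\rceil\ge0$ for a positive circuit, $I(W,w)$ is holomorphic wherever no positive circuit has $u^c\in p^{\mathbb Z_{\le0}}$.

Put $(T_\lambda w)(t)=w(p^\lambda t)\Phi(p^\lambda t)/\Phi(t)$. Then
$$T_\lambda(t^\mu R_\gamma)=p^{\langle\mu,\lambda\rangle}t^\mu R_{\gamma+\lambda},\qquad I(W,w)=\alpha^\lambda I(W,T_\lambda w).\tag{2.5}$$
So $I$ factors through the top $q$-de Rham cohomology $H=\mathcal R/\sum_\lambda(1-\alpha^\lambda T_\lambda)\mathcal R$. We regard $I$ and its primed version as maps
$$I:\mathcal F_{ell}\to\mathcal F^*,\qquad I':\mathcal F'_{ell}\to(\mathcal F')^* .$$

### The Shapovalov pairings

Define $S:\mathcal F'\to\mathcal F^*$ by $S(w',w)=\operatorname{Int}(ww')$. It does not depend on $\alpha$.

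**Proposition 2.3.** *Different sectors are orthogonal with respect to $S$. The poles of $S$ lie on the hypersurfaces $u^c=1$ with $c$ a positive circuit. Off these hypersurfaces $S$ is invertible, and the entries of $K=S^{-1}$ are Laurent polynomials in $x,y$.*

This is proved in Section 3.

Let the parameters be generic, and fix a vector $\zeta$ lying in no wall. For $v\in\mathbb C^{\times\ell}$ put $B_v=\{j\mid z_j(v)\in p^{\mathbb Z}\}$. By genericity the vectors of $B_v$ are independent. Call $v$ a *vertex* if $B_v$ is a basis and $\zeta$ is a positive combination of its vectors. For $g$ holomorphic at a vertex $v$, set
$$\operatorname{Res}_v\frac{g}{\prod_{j\in B_v}\bigl(1-z_j/z_j(v)\bigr)}=\frac{g(v)}{d_{B_v}} .$$

Let $\mathcal V$ be a set of representatives of the vertices modulo the shifts $p^\lambda$. Each basis $B\subset\{1,\dots,N\}$ has exactly one choice of signs whose cone contains $\zeta$. It contributes $d_B^2$ classes, this being the degree of the corresponding isogeny of $(\mathbb C^\times/p^{\mathbb Z})^\ell$. Hence $\#\mathcal V=D$. Define $S_{ell}:\mathcal F_{ell}\to(\mathcal F'_{ell})^*$ by
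$$S_{ell}(W,W')=\sum_{v\in\mathcal V}\operatorname{Res}_v(WW').$$

**Proposition 2.4.** *$S_{ell}$ does not depend on $\zeta$, and it extends holomorphically to all nonresonant parameters.*

This is proved in Section 5, together with the next two theorems.

### The hypergeometric Riemann identity

**Theorem 2.5.** *For every configuration $\chi_1,\dots,\chi_N$, all nonresonant $x,y$ and all $\alpha$,*
$$(I')^*\,S^{-1}\,I=(-1)^\ell S_{ell}.$$
*That is, if $w_m$ and $w'_m$ are bases of $\mathcal F$ and $\mathcal F'$ dual with respect to $S$, then*
$$\sum_{m=1}^D I(W,w_m)\,I'(W',w'_m)=(-1)^\ell S_{ell}(W,W').$$

For a normal $\lambda$ put $\beta_\lambda=\alpha^\lambda\prod_{i:\,\lambda_i>0}(x_i/y_i)^{\lambda_i}$.

**Theorem 2.6.** *Let $x,y$ be nonresonant. The map $I$ is invertible if and only if*
$$p^k\beta_\lambda\ne1\quad\text{for all normals }\lambda\text{ and all integers }k>-\langle\epsilon,\lambda\rangle .\tag{2.6}$$
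*In this case $\mathcal F\to H$ is an isomorphism. The map $S_{ell}$ is invertible if and only if $\beta_\lambda\notin p^{\mathbb Z}$ for all normals $\lambda$.*

*Remark.* If some $d_B>1$, then $\dim\mathcal F_0=\sum d_B<D$. By Theorem 2.6, $S_{ell}$ cannot then factor through $\mathcal F_0$ for general $\alpha$, so the twisted sectors are indispensable. This applies to the $BC_\ell$ integrals of [AI] with $\ell\ge2$. A small example is $\ell=1$, $\chi=(2,1)$, where $\dim\mathcal F_0=3$ and $\dim\mathcal F_{1/2}=2$.

## 3. Reduction to the zonotopes

### The inverse of the Shapovalov pairing

Call a fraction
$$t^\mu\Big/\prod_{a\in A}(1-p^{k_a}z_{j_a})\tag{3.1}$$
*proper* if the finitely many pairs $(j_a,k_a)$ are distinct and $\mu$ is an interior point of $\sum_a[0,1]\chi_{j_a}$.

**Lemma 3.1.** *Let $\gamma,\delta\in\mathbb R^\ell$, $w\in\mathcal F_\gamma$ and $w'\in\mathcal F'_\delta$. Then $ww'$ is a linear combination of proper fractions. If $\gamma\ne\delta$, then $\operatorname{Int}(ww')=0$.*

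*Proof.* We have
$$R_\gamma R'_\delta=\prod_i\frac1{(p^{\lceil\gamma_i\rceil}s_i/y_i)_{m_i}\,(p^{\lceil\delta_i\rceil}s_i/x_i)_{n_i}},$$
where $m_i=\lfloor\delta_i\rfloor+1-\lceil\gamma_i\rceil$ and $n_i=\lfloor\gamma_i\rfloor+1-\lceil\delta_i\rceil$. The sum $m_i+n_i$ is the number of the sets $A_\gamma,A_\delta$ that contain $i$.

A negative $m_i$ or $n_i$ gives a polynomial factor in the numerator. Let $Z$ be the Newton polytope of the product of these factors. The zonotope of the denominator is then $Z+Z_\gamma+Z_\delta$. The exponents of $ww'/(R_\gamma R'_\delta)$ have the form $(\mu+\epsilon)+(\mu'-\epsilon)$, so they are interior to $Z_\gamma+Z_\delta$. Rewriting a factor $1-p^ks_i/x_i$ in terms of $1-p^{-k}z_{-i}$ translates the numerator and the zonotope by the same vector. This proves the first claim.

If $m_i>0$ then $\gamma_i\le\delta_i$, and if $n_i>0$ then $\delta_i\le\gamma_i$. So every factor of the denominator in (3.1) has $\langle\chi_{j_a},\delta-\gamma\rangle\ge0$. For $\gamma\ne\delta$, an interior point $\mu$ has $\langle\mu,\delta-\gamma\rangle>0$. For small $u$, the geometric expansion of (3.1) therefore has no constant term. ∎

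**Lemma 3.2.** *Let $A\subset\{1,\dots,N\}$ and $m\notin Z_A$. Let $f$ be the point of $Z_A$ nearest to $m$, and put $\xi=m-f$. For any nonempty set $E\subset\{i\in A\mid\xi_i\ne0\}$, the point $m-\sum_{i\in E}\operatorname{sgn}(\xi_i)\chi_i$ is strictly closer to $Z_A$ than $m$ is.*

*Proof.* The point $f$ maximizes $\langle\cdot,\xi\rangle$ on $Z_A$. So $f=\sum f_i\chi_i$, with $f_i=1$ when $\xi_i>0$ and $f_i=0$ when $\xi_i<0$. The new point is therefore $g+\xi$, where $g\in Z_A$ and $\langle g,\xi\rangle<\langle f,\xi\rangle$. If its distance to $Z_A$ were $|\xi|$, then $g$ would be its nearest point. But then $g$ would also maximize $\langle\cdot,\xi\rangle$. ∎

The distances from the points of $\mathbb Z^\ell\pm\epsilon$ to the zonotopes $Z_A$ take finitely many values below any bound. So we can argue by induction on them.

*Proof of Proposition 2.3.* Orthogonality follows from Lemma 3.1. Fix $\gamma$, and put $\chi=\sum_{i\in A_\gamma}\chi_i$ and $\Delta=\prod_{j\in\pm A_\gamma}(1-p^{\gamma_j}z_j)$. Up to a monomial in the parameters, $S(P'R'_\gamma,PR_\gamma)$ equals
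$$L_{P'}(P)=\operatorname{Int}\bigl(PP't^{-\chi}/\Delta\bigr).$$
Since $\sum c_j\gamma_j=0$, Proposition 2.1 gives the claim about poles.

The same formula defines a functional $L_G$ on $\mathcal F_\gamma$ for every Laurent polynomial $G$. For $G=t^{\chi-\nu}\Delta$ it extracts the coefficient of $t^\nu$. As $\dim\mathcal F_\gamma=\dim\mathcal F'_\gamma$, it suffices to prove the following: each $L_{t^\mu}$ is a combination of the $L_{t^{\mu'}}$ with $\mu'-\epsilon\in Z_\gamma$, with coefficients polynomial in $u$.

Let $\mu-\epsilon\notin Z_\gamma$. Take $\xi$ from Lemma 3.2, and put
$$G=t^\mu\prod_{j\in\pm A_\gamma,\ \xi_j<0}(1-p^{\gamma_j}z_j).$$
For $\nu+\epsilon\in Z_\gamma$ we have
$$\langle\mu+\nu,\xi\rangle>\max_{Z_\gamma}\langle\cdot,\xi\rangle+\min_{Z_\gamma}\langle\cdot,\xi\rangle=\langle\chi,\xi\rangle .$$
The factors left in the denominator of $G/\Delta$ have $\xi_j\ge0$. So the expansion of $t^{\nu-\chi}G/\Delta$ for small $u$ has no constant term, and $L_G=0$. By Lemma 3.2, all terms of $G$ other than $t^\mu$ are closer to the zonotope. Induction completes the proof. ∎

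### Reduction of cohomology classes

Write $\equiv$ for equality in $H$. In this subsection $x,y$ are arbitrary.

**Proposition 3.3.** *Under (2.6), each $t^\mu R_\gamma$ is equal in $H$ to an element of $\mathcal F$. The coefficients can be chosen holomorphic on the whole set (2.6).*

*Proof.* Call the distance from $\mu+\epsilon$ to $Z_\gamma$ the *defect* of $t^\mu R_\gamma$. If it is zero, use (2.5) to move $\gamma$ into $[0,1)^\ell$. Otherwise write $\mu+\epsilon=f+\xi$ as in Lemma 3.2.

Consider the fan cut out by the hyperplanes $\chi_i^\perp$. Its smallest cone containing $\xi$ is generated by normals. One of these generators, $\lambda$, has $\langle\xi,\lambda\rangle>0$. Moreover, $\lambda_i\xi_i>0$ whenever $\lambda_i\ne0$.

Let $\gamma(\tau)=\gamma+\tau\lambda$. Then $A_{\gamma(\tau)}=A^0\sqcup E_\tau$, where $A^0=\{i\in A_\gamma\mid\lambda_i=0\}$. The set $E_\tau$ is empty except for a discrete set of $\tau$. Put $E_\tau^+=\{i\in E_\tau\mid\lambda_i>0\}$ and
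$$\mu(\tau)=\mu^0+\sum_{i\in E^+_\tau}\chi_i,\qquad w(\tau)=t^{\mu(\tau)}R_{\gamma(\tau)},$$
where $\mu^0$ is fixed by $\mu(0)=\mu$. Then $\mu(\tau)+\epsilon-\xi$ is a point of $Z_{\gamma(\tau)}$ that maximizes $\langle\cdot,\xi\rangle$. So all $w(\tau)$ have defect $|\xi|$, with the same vector $\xi$. Also $\mu^0+\epsilon-\xi\in Z_{A^0}\subset\lambda^\perp$. Hence
$$k:=\langle\mu^0,\lambda\rangle=\langle\xi-\epsilon,\lambda\rangle>-\langle\epsilon,\lambda\rangle .$$

The function $w(\tau)$ is constant between the exceptional values of $\tau$. When $\gamma_i(\tau)$ leaves an integer $n_i$ upwards, $R_{\gamma(\tau)}$ is multiplied by $1-p^{n_i}s_i/y_i$. When it leaves downwards, the factor is $1-p^{n_i}s_i/x_i$. Expand the products of these factors over $E_\tau$ and apply Lemma 3.2. Modulo terms of smaller defect we get
$$w(\tau+0)=w(\tau)\prod_{i\in E_\tau^+}(-p^{n_i}/y_i),\qquad w(\tau-0)=w(\tau)\prod_{i\in E_\tau^+}(-p^{n_i}/x_i).$$

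An index $i$ with $\lambda_i>0$ lies in $E^+_\tau$ for exactly $\lambda_i$ values $\tau\in[0,1)$. So, modulo smaller defect,
$$w(1-0)=w(0-0)\prod_{\lambda_i>0}(x_i/y_i)^{\lambda_i}.$$
By (2.5), $w(0-0)\equiv\alpha^\lambda p^k\,w(1-0)$. Therefore $(1-p^k\beta_\lambda)\,w(0)$ is equal in $H$ to a finite combination of terms of smaller defect. Its coefficients are Laurent polynomials in the parameters. Induction completes the proof. ∎

**Corollary 3.4.** *Under (2.6), $I$ is invertible for nonresonant $x,y$. The inverse $I^{-1}$ extends holomorphically to the whole set (2.6).*

*Proof.* Fix any point of this set, and choose $n\ge0$ with all $|p^nu_j|<1$. By (2.4), the pairings of $W$ with the functions $t^\mu R_0\prod_j(z_j)_n$ are, up to nonzero factors, the Fourier coefficients of $\Theta/\prod_j(p^nz_j)_\infty$ on $\mathbb T$. These are holomorphic in the parameters near our point, and they determine $\Theta$. So some $D$ of them form a map $M$ that is holomorphic and invertible near the point. By Proposition 3.3, $M=CI$ with $C$ holomorphic. Hence $I^{-1}=M^{-1}C$. ∎

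For fixed $n\ge0$ put $G_\gamma=\prod_j\prod_{-n\le k<\gamma_j}(1-p^kz_j)$. Comparing factors gives
$$G_\gamma\Phi_n\in\mathbb C[t^{\pm1}]\,R_\gamma\Phi ,\tag{3.2}$$
with coefficients that are Laurent polynomials in $x,y$.

**Lemma 3.5.** *If no positive circuit has $u^c\in p^{\mathbb Z_{>0}}$, then the $G_\gamma$, $\gamma\in\mathbb R^\ell$, generate the unit ideal of $\mathbb C[t^{\pm1}]$.*

*Proof.* By the Nullstellensatz it suffices to find, for each $t$, some $\gamma$ with $G_\gamma(t)\ne0$. Let $E$ be the set of $j$ such that $p^{k_j}z_j(t)=1$ for some integer $k_j$. It is enough to solve the inequalities $\gamma_j\le k_j$, $j\in E$. By Farkas' lemma they are solvable unless some positive circuit supported in $E$ has $\sum c_jk_j<0$. Such a circuit would have $u^c=p^{-\sum c_jk_j}\in p^{\mathbb Z_{>0}}$. ∎

## 4. The Jackson integrals

In this section the parameters are generic.

**Lemma 4.1.** *For a proper fraction $F$ we have $\operatorname{Int}F=\sum_v\operatorname{Res}_vF$, where the sum is over all vertices.*

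*Proof.* Let $F$ be given by (3.1). For small $\varepsilon>0$, the vector $\varepsilon\zeta$ is regular and $\mu+\varepsilon\zeta\in Z_A$. Let $U$ be the span of all $t^\kappa$ with $\kappa+\varepsilon\zeta\in Z_A$. It contains the polynomials
$$t^\nu\prod_{a\in A\setminus B}(1-p^{k_a}z_{j_a}),\qquad B\subset A\text{ a basis},\quad\nu+\varepsilon\zeta\in Z_B .\tag{4.1}$$
By (2.1), their number is $\dim U$.

They are linearly independent. Indeed, the common zeros of the factors indexed by $B$ form a coset of a group of order $d_B$. On this coset the polynomials attached to other bases vanish. The factors with $a\notin B$ do not vanish there, by genericity. The $d_B$ monomials $t^\nu$ give the distinct characters of the group.

So (4.1) is a basis of $U$, and it suffices to treat $F=t^\nu/\prod_{a\in B}(1-p^{k_a}z_{j_a})$. Write $\nu=\sum\nu^a\chi_{j_a}$ and $\zeta=\sum\zeta^a\chi_{j_a}$. Since $\varepsilon$ is small, $\nu^a\in[0,1)$ when $\zeta^a>0$, and $\nu^a\in(0,1]$ when $\zeta^a<0$. The geometric expansion gives $\operatorname{Int}F=1$ for $\nu=0$, and $\operatorname{Int}F=0$ otherwise.

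If some $\zeta^a<0$, then $\nu\ne0$ and no vertex contributes. If all $\zeta^a>0$, the sum of the residues is the average of $t^\nu$ over the coset. This is $1$ for $\nu=0$ and $0$ otherwise. ∎

For $w\in\mathcal F$, the function $a_\lambda=\Pi_y\,\Phi\,T_\lambda w$ is holomorphic on $\mathbb C^{\times\ell}$. Put
$$\rho_v=\operatorname{Res}_v\frac1{\Pi_x\Pi_y}\ne0,\qquad Y_v(w)=\sum_{\lambda\in\mathbb Z^\ell}\alpha^\lambda a_\lambda(v).$$

**Proposition 4.2.** *Let $\log|\alpha|$ be within distance $1$ of $r\zeta$, with $r$ large enough. Then the series $Y_v(w)$, $v\in\mathcal V$, converge absolutely, and*
$$I(W,w)=\sum_{v\in\mathcal V}\rho_v\,\Theta(v)\,Y_v(w).$$

*Proof.* Let $w=t^\mu R_\gamma$. Then
$$a_\lambda=p^{\langle\mu,\lambda\rangle}t^\mu\prod_i\theta(s_i/y_i)\frac{(p^{\lambda_i+\lfloor\gamma_i\rfloor+1}s_i/x_i)_\infty}{(p^{\lambda_i+\lceil\gamma_i\rceil}s_i/y_i)_\infty}.$$
As a function of $\lambda_i$, the $i$-th factor satisfies a first order recurrence whose coefficient has finite nonzero limits at $\pm\infty$. Hence $|a_\lambda(v)|\le Ce^{C|\lambda|}$. Also $a_\lambda(v)=0$ unless $\lambda_j\le C$ for all $j\in B_v$. On this set $\langle\zeta,\lambda\rangle\le C_1-C_2|\lambda|$ with $C_2>0$, because $\zeta$ is interior to the cone of $B_v$. This gives convergence for large $r$.

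Let $\Omega=1/\prod_j(p^{k_j}z_j)_\infty$, where $k_j=\lceil\gamma_j\rceil$. We claim that for every $\kappa\in\mathbb Z^\ell$,
$$\operatorname{Int}(t^\kappa\Omega)=\sum_{\text{all vertices }v}\operatorname{Res}_v(t^\kappa\Omega).\tag{4.2}$$
For large $n$ the fraction $F_n=t^\kappa/\prod_j(p^{k_j}z_j)_n$ is proper, so Lemma 4.1 applies to it. We have $F_n=t^\kappa\Omega\prod_j(p^{k_j+n}z_j)_\infty$. Hence $\operatorname{Int}F_n\to\operatorname{Int}(t^\kappa\Omega)$ by Proposition 2.1.

Let $v\in\mathcal V$. At $p^\lambda v$ write $p^{k_j}z_j=p^{-m_j}$ for $j\in B_v$, so that $m_j=-\lambda_j+\text{const}$. The residue of $F_n$ there vanishes unless all $0\le m_j<n$. The products with $j\notin B_v$ are bounded away from zero, uniformly in $\lambda$ and $n$. So the residue is at most $Ce^{C|\lambda|}|p|^{\sum m_j^2/2}$, with $C$ independent of $n$. Dominated convergence gives (4.2).

By (2.4), $Ww\Phi$ is a monomial times $\Theta\Omega$. Expand $\Theta=\sum\Theta_\kappa t^\kappa$ and apply (4.2) termwise, as Proposition 2.1 permits. The function $\Theta^\#(t)=\sum|\Theta_\kappa t^\kappa|$ satisfies (2.3) with the multiplier replaced by its absolute value. Therefore the resulting double series is dominated by
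$$\sum_{v\in\mathcal V}|\rho_v|\,\Theta^\#(v)\sum_\lambda|\alpha^\lambda a_\lambda(v)|<\infty .$$
We may thus sum over $\kappa$ first. It remains to note that $\operatorname{Res}_{p^\lambda v}(Ww\Phi)=\alpha^\lambda\rho_v\Theta(v)a_\lambda(v)$. ∎

## 5. Proof of the hypergeometric Riemann identity

*Proof of Proposition 2.4 and Theorem 2.5.* First let $x,y$ be generic. Apply Proposition 4.2 also to the primed data, with $-\zeta$ in place of $\zeta$. Since $z'_{-j}=z_j^{-1}$, the vertices are the same and each residue acquires the sign $(-1)^\ell$. Both expansions hold on a common nonempty open set of $\alpha$. The second one reads
$$I'(W',w')=(-1)^\ell\sum_{v\in\mathcal V}\rho_v\Theta'(v)Y'_v(w'),\qquad Y'_v(w')=\sum_\nu\alpha^{-\nu}a'_\nu(v),$$
where $W'=\Theta'/\Pi_y$ and $a'_\nu=\Pi_x\Phi^{-1}T'_\nu w'$. The phase function cancels in the product of two terms:
$$\rho_v\,a_\lambda(v)\,a'_\nu(v)=\operatorname{Res}_v(T_\lambda w\cdot T'_\nu w')=\operatorname{Res}_{p^\nu v}(w'\,T_{\lambda-\nu}w).$$

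Let $w\in\mathcal F_\gamma$ and $w'\in\mathcal F'_\delta$, where $\gamma,\delta\in[0,1)^\ell$. Then $T_\lambda w\in\mathcal F_{\gamma+\lambda}$, and $\gamma+\lambda\ne\delta$ for $\lambda\ne0$. Multiply the absolutely convergent series and use Lemmas 3.1 and 4.1:
$$\begin{aligned}\sum_{v\in\mathcal V}\rho_vY_v(w)Y'_v(w')&=\sum_\lambda\alpha^\lambda\sum_{\text{all vertices }v}\operatorname{Res}_v(w'T_\lambda w)\\&=\sum_\lambda\alpha^\lambda\operatorname{Int}(w'T_\lambda w)=S(w',w).\end{aligned}$$

Regard $Y$ and $Y'$ as maps to $\mathbb C^{\mathcal V}$, and $\rho$ as a diagonal matrix. We have shown that $Y^*\rho Y'=S$. All these matrices have size $D\times D$, and $S$ is invertible. Hence
$$Y'S^{-1}Y^*=\rho^{-1}.$$
Let $E$ and $E'$ evaluate $\Theta$ and $\Theta'$ on $\mathcal V$. Then
$$I=Y^*\rho E,\qquad I'=(-1)^\ell(Y')^*\rho E',\qquad S_{ell}=(E')^*\rho E .$$
These formulae give $(I')^*S^{-1}I=(-1)^\ell S_{ell}$.

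Both sides are holomorphic in $\alpha$, so the equality holds for all $\alpha$. The left side does not involve $\zeta$. By Propositions 2.1 and 2.3 it is holomorphic for all nonresonant parameters. This proves both statements. ∎

*Proof of Theorem 2.6.* Assume (2.6). Then $I$ is invertible by Corollary 3.4, so $\mathcal F\to H$ is injective. It is surjective by (3.2), Lemma 3.5 and Proposition 3.3.

Since $\beta'_\lambda=\beta_\lambda^{-1}$, the primed condition (2.6) says that $p^k\beta_\lambda\ne1$ for $k<-\langle\epsilon,\lambda\rangle$. The number $\langle\epsilon,\lambda\rangle$ is not an integer. So if no $\beta_\lambda$ lies in $p^{\mathbb Z}$, both $I$ and $I'$ are invertible. Then so is $S_{ell}$, by Theorem 2.5.

Conversely, let $\beta_\lambda\in p^{\mathbb Z}$, with $x,y$ generic. Choose $\mu\in\mathbb Z^\ell$ with $p^{\langle\mu,\lambda\rangle}=\beta_\lambda$, and consider
$$W=t^\mu\,W_0\prod_{\lambda_i>0}\frac{\theta(s_i/y_i)}{\theta(s_i/x_i)} .$$
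For $W$ to have multiplier $\alpha$, the function $W_0$ must have a multiplier that is trivial on $\lambda$. So we can take for $W_0$ a nonzero element of the elliptic space of the configuration $\{\chi_i\mid\lambda_i=0\}$ in the lattice $\lambda^\perp\cap\mathbb Z^\ell$. It exists by Proposition 2.2; for $\ell=1$ take $W_0=1$.

Then $W\in\mathcal F_{ell}$, and $\Theta$ is divisible by $\theta(z_j)$ for every $j$ with $\lambda_j>0$. Choose $\zeta$ with $\langle\zeta,\lambda\rangle>0$. Every $B_v$ contains such a $j$, so $EW=0$. By continuity, $\det S_{ell}$ vanishes at all nonresonant points of each hypersurface $p^k\beta_\lambda=1$.

These hypersurfaces are irreducible and pairwise distinct. If $k>-\langle\epsilon,\lambda\rangle$, then $I'$ is invertible on a dense subset of the hypersurface. By Theorem 2.5, $\det I$ vanishes on it. ∎

## 6. The restricted hypergeometric Riemann identity

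At resonant parameters the pairings may have poles. The identity survives when it is written in terms of the inverse pairings. Let $\mathcal U$ be the set of all $(x,y,\alpha)$ such that $\beta_\lambda\notin p^{\mathbb Z}$ for every normal $\lambda$. At its nonresonant points put
$$K=S^{-1},\qquad K_{ell}=S_{ell}^{-1},\qquad\Psi=IK_{ell},\qquad\Psi'=I'K_{ell}^* .$$
Up to sign, $\Psi'$ is the primed version of $\Psi$.

**Theorem 6.1.** *The maps $K,K_{ell},\Psi,\Psi'$ extend holomorphically to all of $\mathcal U$, and there*
$$(\Psi')^*K\,\Psi=(-1)^\ell K_{ell}.$$
*If no positive circuit has $u^c\in p^{\mathbb Z}\setminus\{1\}$, then $\Psi$ and $\Psi'$ are invertible.*

*Proof.* For $K$ see Proposition 2.3. Fix a point of $\mathcal U$, and let $u^\circ$ be its value of $u$. Put $\tilde u=p^{-n}u$, with $n\ge0$ so large that all $|\tilde u_j|>1$ near this point. A tilde will mark the objects attached to $\tilde u$. This shift does not change $\operatorname{Int}$, $\mathcal U$, the elliptic spaces or $S_{ell}$.

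Near our point, $\tilde S$ is holomorphic and invertible by Proposition 2.3. The map $\tilde I'$ is holomorphic by (2.4), because $|\tilde u'_j|<1$. The inverses of $\tilde I$ and $\tilde I'$ are holomorphic by Corollary 3.4. By Theorem 2.5,
$$\tilde\Psi=\tilde IK_{ell}=(-1)^\ell\,\tilde S\,\bigl((\tilde I')^*\bigr)^{-1}.$$
So $\tilde\Psi$ is holomorphic and invertible, and $K_{ell}=\tilde I^{-1}\tilde\Psi$ is holomorphic.

Each $R_\gamma\Phi$ is a polynomial multiple of $\tilde R_\gamma\tilde\Phi$. Proposition 3.3 therefore gives a holomorphic map $\iota:\mathcal F\to\tilde{\mathcal F}$ with $I=\iota^*\tilde I$. Hence $\Psi=\iota^*\tilde\Psi$ is holomorphic. By symmetry so is $\Psi'$. The identity now follows from Theorem 2.5 by continuity.

Suppose that at $u^\circ$ no positive circuit has $u^c\in p^{\mathbb Z_{>0}}$. Choose $m$ such that $\tilde{\mathcal F}\tilde\Phi\subset\mathbb C[t^{\pm1}]\Phi_m$, and form the $G_\gamma$ for this $m$. Lemma 3.5 gives
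$$1=\sum_\gamma Q_\gamma G_\gamma+G ,$$
where the finitely many Laurent polynomials $Q_\gamma$ do not depend on $u$, and the coefficients of $G$ vanish at $u^\circ$.

Multiply this equality by $\tilde w\tilde\Phi$, where $\tilde w\in\tilde{\mathcal F}$. Reduce the sum to $\mathcal F$ by (3.2) and Proposition 3.3, and reduce the last term to $\tilde{\mathcal F}$. We obtain $\tilde I=C_1I+C_2\tilde I$, with $C_1,C_2$ holomorphic and $C_2=0$ at $u^\circ$. Thus $C_1\iota^*=1-C_2$. So $\iota$, and with it $\Psi$, is invertible at our point.

The same argument applies to $\Psi'$ when no positive circuit has $u^c\in p^{\mathbb Z_{<0}}$. ∎

Define the *restricted spaces*
$$\bar{\mathcal F}=\operatorname{im}K^*,\qquad\bar{\mathcal F}'=\operatorname{im}K,\qquad\bar{\mathcal F}_{ell}=\operatorname{im}K_{ell},\qquad\bar{\mathcal F}'_{ell}=\operatorname{im}K_{ell}^* .$$
For $w,w',W$ in these spaces set
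$$\begin{aligned}\bar S(K\phi,w)&=\phi(w),&\bar S_{ell}(W,K^*_{ell}\phi)&=\phi(W),\\ \bar I(K_{ell}\phi,w)&=(\Psi\phi)(w),&\bar I'(K_{ell}^*\phi,w')&=(\Psi'\phi)(w').\end{aligned}$$

**Corollary 6.2.** *Let $(x,y,\alpha)\in\mathcal U$, and suppose no positive circuit has $u^c\in p^{\mathbb Z}\setminus\{1\}$. Then the four restricted pairings are well defined and nondegenerate, and $(\bar I')^*\bar S^{-1}\bar I=(-1)^\ell\bar S_{ell}$.*

*Proof.* The kernel of $K$ is the annihilator of $\bar{\mathcal F}$, and similarly for the other three spaces. This settles $\bar S$ and $\bar S_{ell}$. By Theorem 6.1, the isomorphism $\Psi$ maps $\ker K_{ell}$ onto $\ker K$, and $\Psi'$ maps $\ker K^*_{ell}$ onto $\ker K^*$. This settles $\bar I$ and $\bar I'$. The identity is that of Theorem 6.1, passed to the quotients. ∎

*Remark.* For the Selberg type integrals, the resonances $x_m=\eta^{\ell_m}y_m$ are treated in [T, Section 6] by means of weight functions.

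## 7. Integrals of Selberg type

Let $e_1,\dots,e_\ell$ be the standard basis. Split $1,\dots,\ell$ into intervals, called *colours*, and let $\mathfrak S$ be the group of permutations that preserve the colours. Consider a spanning configuration consisting of:

- for each pair $a<b$ of the same colour $r$, the vector $e_a-e_b$, with $x=\eta_r^{-1}$ and $y=\eta_r$;
- any further vectors $e_a$, and $e_a-e_b$ with $a<b$ of different colours, whose multiplicities and parameters depend only on the colours.

The $\chi_j$ are the arrows of a graph on $\{0,\dots,\ell\}$. Bases are spanning trees, and positive circuits are directed cycles. All $d_B=1$, so $\mathcal F=\mathcal F_0$. The normals have the form $\pm\sum_{a\in E}e_a$, so $\epsilon=-\varepsilon(1,\dots,1)$ is regular for $0<\varepsilon<1/\ell$. If $a$ is the $k$-th index of colour $r$, take $\alpha_a=\kappa_r\eta_r^{2-2k}$. Put
$$\hat w=w\prod\frac{\eta_rt_a-t_b}{t_a-t_b},\qquad\hat W=W\prod\frac{\theta(\eta_rt_a/t_b)}{\theta(t_a/t_b)} .$$
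Here and below, such products run over the pairs $a<b$ of one colour. Let $\mathfrak S$ act by permuting the variables in $\hat w$ and $\hat W$. For the primed spaces replace $\eta_r$ by $\eta_r^{-1}$.

**Proposition 7.1.** *This action preserves the four spaces and the four pairings. Hence Theorems 2.5 and 6.1 and Corollary 6.2 hold for the subspaces of invariants.*

*Proof.* For $w=PR_0$, the function $\hat w$ equals $P\prod t_b/\prod(t_a-t_b)$ times an invariant. The admissible exponents of $P\prod t_b$ are the integer points of $Z_0+\sum e_b-\epsilon$, and this polytope is invariant. Similarly, $\hat W$ equals $\Theta/\prod\theta(t_a/t_b)$ times an invariant, and its multipliers depend only on the colours. So the spaces are preserved.

Let $\varrho=t_a/t_b$ and $\eta=\eta_r$. A pair of one colour contributes to $Ww\Phi/(\hat W\hat w)$ and to $ww'/(\hat w\hat w')$ the factors
$$\frac{(\varrho)_\infty(\varrho^{-1})_\infty}{\eta\,(\eta^{-1}\varrho)_\infty(\eta^{-1}\varrho^{-1})_\infty},\qquad\frac{(\varrho-1)^2}{(\eta\varrho-1)(\eta^{-1}\varrho-1)}$$
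respectively. Both are unchanged by $\varrho\to\varrho^{-1}$. The group permutes the $z_j$, so $\operatorname{Int}$ is invariant. Thus $I,I',S$ are invariant, and so is $S_{ell}$ by Theorem 2.5. Nonresonant parameters are dense in the present family, so the maps of Theorem 6.1 are equivariant by continuity. ∎

The setting of [T] has one colour, $\kappa_1=\alpha$, and $n$ copies of each $e_a$, with parameters $x_m,y_m$.

**Theorem 7.2.** *The identity [T, Theorem 2.9] holds, with its pairings extended holomorphically, whenever*
$$\eta^r\notin p^{\mathbb Z}\quad(2\le r\le\ell),\qquad\eta^{-r}x_k/y_m\notin p^{\mathbb Z}\quad(0\le r<\ell,\ \ 1\le k,m\le n).$$

In [T] it is also assumed, for $0\le r<\ell$, that $\eta^rx_k/y_m\notin p^{\mathbb Z}$, and that $\eta^{\pm r}x_k/x_m,\ \eta^{\pm r}y_k/y_m\notin p^{\mathbb Z}$ for $k\ne m$.

*Proof.* Listing the directed cycles shows that the stated conditions mean nonresonance. It remains to identify the invariants and their pairings with those of [T], under the assumptions made there.

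For an invariant $w$ we have $P\prod t_b=P_1\prod(t_a-t_b)$, with $P_1$ symmetric. The polytope $Z_0+\sum e_b$ is the sum of $[0,n]^\ell$ and the Newton polytope of $\prod(t_a-t_b)$. So the condition on $P$ says that $P_1$ has exponents in $[1,n]$ in each variable. For $\mathcal F'$ the interval is $[0,n-1]$. For an invariant $W$, the function $\Theta/\prod\theta(t_a/t_b)$ is symmetric and quasiperiodic with at most simple poles, and is therefore holomorphic. These are the spaces of [T].

On these spaces $I$ and $I'$ are $\ell!$ times the pairings of [T] by definition. The same holds for $S$ by [T, Lemma 2.5], which expresses the Shapovalov pairing as an integral.

To compute $S_{ell}$, deform $u_j$ to $u_j\exp(\sigma b_j)$, where $\sum c_jb_j\ne0$ for all circuits. By (2.3), we can deform $\Theta$ and $\Theta'$ by translating their arguments by factors $1+O(\sigma)$. Take $\zeta=-(1,\dots,1)$. The vertices correspond to spanning trees directed away from $0$. As $\sigma\to0$, their coordinates tend to numbers $\eta^{-r}x_m$.

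Let $\eta^{-r}x_m$ occur $k_{m,r}$ times at a limit vertex. Exactly $\sum_m(k_{m,0}+\sum_rk_{m,r}k_{m,r+1})$ factors of $\Pi_x\Pi_y$ vanish there. Of these, $\ell$ produce the residue, and each of the others has exact order $\sigma$. The product $\Theta\Theta'$ is divisible by $\prod\theta(t_a/t_b)^2$, so it vanishes to order at least $\sum k_{m,r}(k_{m,r}-1)$. Hence the residue is $O(\sigma^\omega)$, where
$$\omega=\frac12\sum_m\Bigl[k_{m,0}(k_{m,0}-1)+\sum_{r\ge0}(k_{m,r}-k_{m,r+1})(k_{m,r}-k_{m,r+1}-1)\Bigr].$$
All the summands are nonnegative, and $\omega=0$ forces $1\ge k_{m,0}\ge k_{m,1}\ge\cdots$.

So only those points survive whose coordinates form strings $x_m,\eta^{-1}x_m,\eta^{-2}x_m,\dots$. At each of them exactly $\ell$ factors vanish. They are the permutations of the points used in [T], and $WW'$ is symmetric. Thus $S_{ell}$ is also $\ell!$ times the pairing of [T]. Proposition 7.1 now gives the result. ∎

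*Remark.* Let $(b_{rs})$ be a symmetrized Cartan matrix. Take $\eta_r=q^{b_{rr}}$, and join variables of colours $r\ne s$ by one vector with $x^{-1}=y=q^{b_{rs}}$. Give the copies of $e_a$ of colour $r$ the parameters $x=q^{h_{m,r}}X_m$ and $y=q^{-h_{m,r}}X_m$. This is the qKZ phase function of the Kac–Moody algebra, with highest weights $h_m$ and evaluation points $X_m$.

For $\mathfrak{sl}_3$, a cycle through two variables of the first colour and one of the second has $u^c=q^{-2}\cdot q\cdot q=1$. So the parameters are resonant. In general, each $u^c$ is a power of $q$, possibly multiplied by a ratio $X_k/X_m$. Hence Corollary 6.2 applies for every $q\ne0$ and all highest weights, provided $p$, $X_m$ and $\kappa_r$ are generic. We have not identified the restricted spaces with weight subspaces of modules over the quantum group.
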